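\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\hb}{\hat b}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\Large The Catching of the Bump:\\ Approximating Statistical Discrepancy in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spatial scan statistic locates an anomaly by finding the region where measured data departs most from a baseline, as judged by a likelihood ratio. For axis-parallel rectangles on $n$ points, the best published algorithms with a relative error guarantee take roughly quadratic time. They reduce the problem to maximizing linear discrepancy functions.

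In this paper, we give a deterministic $(1+\eps)$-approximation that runs in $\tilde O(n/\eps^3)$ time on every planar point set. It applies to the Kulldorff scan statistic and to its Gaussian, Bernoulli and gamma counterparts, in both one-sided and two-sided form. The algorithm rests on a structural property of likelihood ratios. Inside the optimal rectangle, or else outside it, any $k$ disjoint rectangles together deviate from the baseline by only $O(\sqrt k)$ times as much as the optimal rectangle does.

We also show that the result depends on both the statistic and the dimension. A near-linear time scheme for linear discrepancy in the plane, or for the Kulldorff statistic in three dimensions, would detect triangles in sparse graphs in near-linear time.
\end{abstract}

\section{Introduction}

A health department receives case counts from many locations and wants to know whether some part of the map has more disease than its population explains. The usual tool for this question is the spatial scan statistic of Kulldorff~\cite{Kul97}. Each location carries a measurement $m$, such as a case count, and a baseline $b$, such as a population. A region is scored by the log-likelihood ratio of two models: one with different rates inside and outside the region, and one with a single rate. This score is a convex function of the measurement and the baseline in the region, and is called its \emph{statistical discrepancy}. The computational task is:

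\begin{center}
Find the axis-parallel rectangle of largest statistical discrepancy.
\end{center}

The task is seldom performed just once. To decide whether the best rectangle is significant, one repeats the maximization on hundreds or thousands of data sets drawn from the null model. Its running time therefore limits the size of the data that can be analyzed.

Agarwal, Phillips and Venkatasubramanian~\cite{APV06} gave the first fast algorithms for this task with worst-case error guarantees. They replace the convex function by a family of linear ones and maximize each of these exactly, in $O(\frac1\eps n^2\log^2 n)$ time overall. Later algorithms use sampling to run in $O(n+\mathrm{poly}(1/\eps))$ time, but only with \emph{additive} error $\eps$~\cite{MSZWP16,MP18}. This is a weak guarantee in the regime where a test is needed. For $n$ individuals with a constant case rate, the maximum discrepancy under the null model is $O(\frac{\log n}{n})$ with high probability. A barely significant cluster is visible only if $\eps$ is about that small, and the sampling bounds are then no better than quadratic. A \emph{relative} error guarantee has no such defect. For relative error, however, the exponent $2$ has stood since~\cite{APV06}.

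\subsection{Our Contributions}

We lower this exponent to $1$. Let $\Delta$ be the ratio of the total baseline to the smallest baseline of a point. For the Kulldorff statistic we find a rectangle within a factor $1+\eps$ of the optimum in time
\[
O\!\left(\frac{n}{\eps^3}\,\log^3 n\,\log^2\Delta\,\log^3\frac{2}{\eps}\right).
\]
The algorithm is deterministic, and it assumes nothing about where the points lie or how the measurements arose. Table~\ref{tab:results} lists the statistics we treat. All of them follow from one result, Theorem~\ref{thm:main}, which also covers every one-parameter exponential family with nonnegative observations. Since the value we return is a fixed function of the data, a randomization test based on it keeps its exact level.

The algorithm has two ingredients. The first is a structural theorem. A likelihood ratio measures a deviation against the square root of the baseline that supports it. Every piece of the optimal rectangle is itself a competitor, so a small piece cannot hold a large deviation. As a result, only $O(1/\eps^2)$ disjoint pieces can each matter at relative precision $\eps$. We call a rectangle with few such pieces \emph{calm}.

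The second ingredient is an algorithm that maximizes a linear function, up to a small error, over calm rectangles. It cannot simply list candidates. Two opposite staircases of $n/2$ points define $n^2/4$ rectangles that each contain a different pair of points. We instead cut rectangles into upper and lower parts, describe all relevant parts by a near-linear number of records, and match the records with a sweep.

We complement the algorithm with two reductions from triangle detection. They show that a near-linear time scheme is unlikely for linear discrepancy in the plane, and for the Kulldorff statistic in $\mathbb R^3$. Thus statistical discrepancy appears to be \emph{easier} to approximate than the linear discrepancy to which it has always been reduced.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}\hline
$\mathrm{OPT}/(1+\eps)$ & This paper & Prior work~\cite{APV06}\\ \hline
Poisson (Kulldorff)/Bernoulli/Gamma & $\tilde O(n/\eps^3)$ & $\tilde O(n^2/\eps)$\\ \hline
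Gaussian & $\tilde O(n/\eps^3)$ & $\tilde O(n^2/\eps)$\\ \hline
Prospective, two-sided & $\tilde O(n^2/\eps^3)$ & $\tilde O(n^3/\eps)$\\ \hline
\end{tabular}
\caption{Running times for relative error. The notation $\tilde O$ hides powers of $\log n$, $\log\Delta$ and $\log\frac1\eps$.}
\label{tab:results}
\end{table}

\section{Related Work}

Dobkin, Gunopulos and Maass~\cite{DGM96} maximized bichromatic discrepancy over rectangles in $O(n^2\log n)$ time. Barbay, Chan, Navarro and P\'erez-Lantero~\cite{BCNP14} obtained $O(n^2)$ for arbitrary weights. We borrow the prefix-sum tree of the former, and from the latter the reduction to rectangles that cross a given line. Backurs, Dikkala and Tzamos~\cite{BDT16} proved a quadratic lower bound for the exact weighted problem under a hypothesis on maximum-weight cliques. Alman and Vassilevska Williams~\cite{AW26} recently refuted that hypothesis. None of these results gives a near-linear time algorithm, even an approximate one.

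For statistical discrepancy, Neill and Moore~\cite{NM04} gave a pruning method that is often fast but does not improve the worst case. The reduction to linear functions is due to~\cite{APV06} and was refined in~\cite{AMPVZ06}; our Lemma~\ref{lem:linear} is a variant of it. Matheny and Phillips~\cite{MP18} reached $O(n+\eps^{-2.5})$ time for additive error.

The closest precedent is one-dimensional. Lipson, Aumann, Ben-Dor, Linial and Yakhini~\cite{LABLY06} approximate $\max_I \sum_{i\in I}v_i/\sqrt{|I|}$ over intervals $I$, with relative error $\eps$, in $O(n/\eps^2)$ time. We take from them the idea that a piece trimmed from the optimal range cannot score better than that range.

In the plane, statisticians have built small approximating families of rectangles. Arias-Castro, Donoho and Huo~\cite{ADH05} do so for a regular grid with Gaussian noise. Walther~\cite{Wal10} does so for Bernoulli labels on random locations whose coordinates are independent or weakly dependent. These scans take near-linear time, and their guarantees concern detection power under the assumed model. The staircase example shows that arbitrary point sets have no small approximating family.

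\section{Preliminaries}

Let $P$ be a set of $n$ distinct points in the plane; coincident points are merged. We are given a measurement $m:P\to\mathbb R$ and a baseline $b:P\to\mathbb R_{>0}$, each normalized to sum to $1$. The \emph{excess} is $\sigma=m-b$, so $\sigma(P)=0$. For a region $X$, we write $\sigma(X)$, $b(X)$ and so on for sums over $P\cap X$. Let $\Delta=1/\min_p b(p)$, and note that $\Delta\ge n$.

We replace coordinates by their ranks, keeping ties. A \emph{rectangle} is then a product of two integer intervals in the grid $U=[1,n]^2$. Containment, disjointness and complements refer to subsets of $U$. We work on the real RAM.

Let $\varphi:\mathbb R\to[0,\infty]$ be convex with $\varphi(0)=0$. For $0<\beta<1$, define
\[
D(s,\beta)=\beta\,\varphi\!\left(\frac s\beta\right)+(1-\beta)\,\varphi\!\left(\frac{-s}{1-\beta}\right).
\]
Both terms are perspectives of a convex function, so $D$ is jointly convex. Also $D(0,\beta)=0$, and $D(\cdot,\beta)$ is nondecreasing on $[0,\infty)$. The \emph{discrepancy} of a rectangle $R$ is $d(R)=D(\sigma(R),b(R))$, with $d(R)=0$ when $b(R)\in\{0,1\}$. We assume that $d(R)$ is finite and can be evaluated from $\sigma(R)$ and $b(R)$ in constant time. Section~\ref{sec:exp} shows that log-likelihood ratios have this form.

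Call $R$ \emph{hot} if $\sigma(R)>0$, and \emph{cold} if $\sigma(R)<0$.

\begin{problem}[Maximizing discrepancy]
Find a rectangle that maximizes $d$ among the hot rectangles or among the cold ones (the \emph{one-sided} problems), or among all rectangles (the \emph{two-sided} problem).
\end{problem}

\subsection{Curvature Conditions}

The choice $\varphi(t)=|t|/2$ gives the linear discrepancy $|m(R)-b(R)|$. Likelihood ratios differ from it in being quadratic near the null model.

\begin{defn}
An instance is \emph{curved}, with constants $\kappa\ge1$ and $\tau\in(0,\infty]$, if
\begin{enumerate}
\item[(i)] for some $\alpha>0$ we have $\alpha t^2\le\varphi(t)\le\kappa\alpha t^2$ whenever $|t|\le\tau$, and
\item[(ii)] either $\tau=\infty$, or $m(p)\ge0$ for all $p$.
\end{enumerate}
\end{defn}

We scale $\varphi$ so that $\alpha=1$, and let hidden constants depend on $\kappa$ and $\tau$. By convexity, $\varphi(t)\ge\tau|t|$ for $|t|\ge\tau$. We use nonnegativity of $m$ only through the inequality
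\begin{equation}\label{eq:nonneg}
\sum_{p\in P\cap X}|\sigma(p)|\le m(X)+b(X)\le 2b(X)+|\sigma(X)|.
\end{equation}
Replacing $\sigma$ by $-\sigma$ and $\varphi(t)$ by $\varphi(-t)$ exchanges hot and cold. It preserves $d$, condition (i), and the inequality between the two ends of~\eqref{eq:nonneg}. So it suffices to solve the hot problem, and running that solution for both signs solves the two-sided problem. We assume $\sigma\not\equiv0$.

In~\cite{APV06} all point values are $\Theta(1)$ before normalization, and rectangles of very small support are excluded. We impose neither condition and maximize over all rectangles. Our proof does use the fact that small rectangles are admissible, and we do not treat versions of the problem with constraints on size.

\section{A Square-Root Variation Theorem}\label{sec:structure}

Fix a curved instance and a rectangle $R^*$ that maximizes $d$ among hot rectangles. Let
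\[
s^*=\sigma(R^*),\qquad b^*=b(R^*),\qquad \hb=\min(b^*,1-b^*).
\]
The \emph{light side} $A$ is $R^*$ if $b^*\le\frac12$, and $U\setminus R^*$ otherwise. Thus $b(A)=\hb\ge1/\Delta$ and $|\sigma(A)|=s^*$. We first bound the positive excess that the light side can hold.

\begin{lemma}\label{lem:hot}
Let $C_0=4\kappa+2/\tau+1$. Any $k\ge1$ disjoint rectangles $S_1,\dots,S_k\subseteq A$ satisfy
\[
\sum_i\max(\sigma(S_i),0)\le C_0\sqrt k\,s^*.
\]
\end{lemma}

\begin{proof}
Suppose first that $\sqrt k\,s^*>\tau\hb$. Then $\tau$ is finite, and by~\eqref{eq:nonneg} the sum is at most $2\hb+s^*\le(2/\tau+1)\sqrt k\,s^*$.

Now suppose that $\sqrt k\,s^*\le\tau\hb$. Both arguments of $\varphi$ in $\Lambda=d(R^*)$ lie in $[-\tau,\tau]$, so $\Lambda\le2\kappa (s^*)^2/\hb$. Let $S$ be a hot rectangle. The optimality of $R^*$ gives
\[
b(S)\,\varphi\!\left(\frac{\sigma(S)}{b(S)}\right)\le d(S)\le\Lambda .
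\]
If $\sigma(S)/b(S)\le\tau$, this yields $\sigma(S)\le\sqrt{\Lambda\, b(S)}$. Otherwise it yields $\sigma(S)\le\Lambda/\tau$. Since $\sum_i b(S_i)\le\hb$, the Cauchy--Schwarz inequality bounds our sum by
\[
\sqrt{k\Lambda\hb}+\frac{k\Lambda}{\tau}
\le\sqrt{2\kappa k}\,s^*+2\kappa\sqrt k\,s^*\cdot\frac{\sqrt k\,s^*}{\tau\hb}
\le4\kappa\sqrt k\,s^*.\qedhere
\]
\end{proof}

In the one-sided problem, cold rectangles do not compete with $R^*$. We control them through the following standard fact.

\begin{lemma}\label{lem:partition}
If $j$ disjoint rectangles are removed from a rectangle, the remainder can be partitioned into at most $3j+1$ rectangles.
\end{lemma}

\begin{proof}
Sweep from left to right, keeping one open piece for each maximal free vertical interval. Handle simultaneous events one at a time, right ends first. There is one piece at the start. The left end of a removed rectangle closes one piece and opens at most two. Its right end closes at most two and opens one. Empty pieces are discarded.
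\end{proof}

\begin{theorem}\label{thm:sqrt}
Let $C=7C_0$. Any $k\ge1$ disjoint rectangles $S_1,\dots,S_k\subseteq A$ satisfy
\[
\sum_i|\sigma(S_i)|\le C\sqrt k\,s^*.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:partition}, removing $R^*$ from $U$ as well if $A$ is the complement. This extends the $S_i$ to a partition of $A$ into at most $4k+4\le8k$ rectangles $S$. Summing over the partition and using Lemma~\ref{lem:hot},
\[
\sum_S|\sigma(S)|=2\sum_S\max(\sigma(S),0)-\sigma(A)\le 2C_0\sqrt{8k}\,s^*+s^*\le 7C_0\sqrt k\,s^*.\qedhere
\]
\end{proof}

Next we show that a single linear function, taken from a short list, certifies near-optimality.

\begin{lemma}\label{lem:linear}
Let $0<\delta\le\frac16$ and $0<\gamma\le\delta s^*/\hb$. There is an integer multiple $\lambda$ of $\gamma$, with $|\lambda|\hb\le2s^*$, for which $w=\sigma-\lambda b$ has the following property. Every rectangle $R$ with $w(R)\ge w(R^*)-\delta s^*$ is hot and satisfies $d(R)\ge D((1-3\delta)s^*,b^*)$.
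\end{lemma}

\begin{proof}
Let $s_1=(1-3\delta)s^*$ and $\Lambda_1=D(s_1,b^*)>0$. The set
\[
\mathcal C=\{(s,\beta):0<\beta<1,\ D(\max(s,0),\beta)<\Lambda_1\}
\]
is convex, because $D$ is convex and is nondecreasing in $s\ge0$. It contains the half-strip $s\le0$ and does not contain $(s_1,b^*)$. Hence some line through $(s_1,b^*)$ has $\mathcal C$ in one of its closed sides. Since $\mathcal C$ contains the half-strip, this line has the form
\[
s=\ell(\beta)=s_1+\lambda_0(\beta-b^*),
\]
where $\mathcal C\subseteq\{s\le\ell(\beta)\}$ and $\ell\ge0$ on $[0,1]$. The inequalities $\ell(0)\ge0$ and $\ell(1)\ge0$ give $|\lambda_0|\hb\le s^*$.

Obtain $\lambda$ by rounding $\lambda_0$ to a multiple of $\gamma$, upward if $b^*\le\frac12$ and downward otherwise. Then $|\lambda|\hb\le2s^*$. The direction of rounding ensures that
\[
(\lambda-\lambda_0)(\beta-b^*)\ge-\gamma\hb\ge-\delta s^*\qquad\text{for all }\beta\in[0,1].
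\]
Let $R$ be as in the statement, with $s=\sigma(R)$ and $\beta=b(R)$. Then
\[
s\ge(1-\delta)s^*+\lambda(\beta-b^*)\ge(1-2\delta)s^*+\lambda_0(\beta-b^*)>\ell(\beta)\ge0.
\]
So $R$ is hot, which forces $0<\beta<1$. Moreover $(s,\beta)\notin\mathcal C$, and therefore $d(R)\ge\Lambda_1$.
\end{proof}

The algorithm will guess $s^*$ up to a factor of two. Only a few guesses are needed.

\begin{lemma}\label{lem:range}
Let $\sigma_{\max}=\max_p\sigma(p)$. Then $\sigma_{\max}/\Delta\le s^*\le n\sigma_{\max}$.
\end{lemma}

\begin{proof}
The upper bound is clear. Let $p$ attain $\sigma_{\max}$, and suppose that $\mu=s^*/\sigma_{\max}<1/\Delta\le\hb$. Then $\beta=(b^*-\mu b(p))/(1-\mu)$ lies in $(0,1)$, and
\[
(s^*,b^*)=\mu\,(\sigma(p),b(p))+(1-\mu)\,(0,\beta).
\]
By convexity, $d(R^*)\le\mu\,d(\{p\})<d(\{p\})$. This is impossible, since $\{p\}$ is a hot rectangle.
\end{proof}

\section{Algorithms for Calm Rectangles}\label{sec:algos}

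Until Section~\ref{sec:scheme}, let $w:P\to\mathbb R$ be arbitrary, and fix a real $\eta>0$ and an integer $K\ge1$.

\begin{defn}
A set is \emph{quiet} if it does not contain $K$ disjoint rectangles $S$ that each have $|w(S)|>\eta$. A rectangle is \emph{calm} if it is quiet or its complement is quiet.
\end{defn}

We begin with an anchored version of the problem. We are given a rectangle $Z=X\times Y$ that holds $N\ge1$ points of $P$, together with an \emph{anchor} $(v,h)\in Z$. A rectangle $[a,c]\times[y_1,y_2]\subseteq Z$ is \emph{anchored} if it contains the anchor. Its \emph{upper part} is $[a,c]\times[h,y_2]$. Its \emph{lower part} is $[a,c]\times[y_1,h-1]$, which may be empty.

An \emph{upper record} is a tuple $(I,J,y,z)$. Here $I\subseteq X$ is an interval of left sides $a\le v$, and $J\subseteq X$ is an interval of right sides $c\ge v$. The entry $y\in Y$ is a top side $y\ge h$, and $z$ is a real estimate of weight.

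\begin{lemma}\label{lem:records}
In $O(NK\log n)$ time we can compute $O(N\min(K,N))$ upper records with the following properties.
\begin{enumerate}
\item[(a)] Each record satisfies $|w([a,c]\times[h,y])-z|\le2\eta$ for all $a\in I$ and $c\in J$.
\item[(b)] For every calm anchored rectangle $R=[a,c]\times[y_1,y_2]$, some record has $a\in I$, $c\in J$ and $z\ge w([a,c]\times[h,y_2])-2\eta$.
\end{enumerate}
The same holds for lower parts and the analogous \emph{lower records}.
\end{lemma}

\begin{proof}
We will use calmness only to rule out $K$ disjoint rectangles of nonzero weight inside $Z$. There are never $N+1$ of these, so we may replace $K$ by $\min(K,N+1)$.

\emph{Batches.} The candidate tops are $h$ and the heights above $h$ of the points in $Z$. Group them into batches from the bottom up. A batch that starts at $y_0$ takes every candidate $y\ge y_0$ for which $X\times(y_0,y]$ holds fewer than $K$ points. The next batch starts at the next candidate. At least $K$ points lie above one start and at or below the next, so there are at most $N/K+1$ batches. The \emph{new points} of a batch are the points of $Z$ above $y_0$ and at or below its last candidate. A batch has fewer than $K$ new points and at most $K$ candidates.

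\emph{Cells.} Fix a batch. For $c\in X$ with $c\ge v$, let $F(c)=w([v,c]\times[h,y_0])$. We cover part of the domain of $F$ by two greedy passes.

The inner pass starts at $c_0=v$. Let $c_{i+1}$ be the least $c>c_i$ with $|F(c)-F(c_i)|>\eta$. For $i=0,\dots,K-1$, create the interval $[c_i,c_{i+1})$ with label $F(c_i)$.

The outer pass starts at $g_0=\max X$. Let $g_{i+1}$ be the greatest $c<g_i$ with $|F(c)-F(g_i)|>\eta$. For $i=0,\dots,K-1$, create the interval $(g_{i+1},g_i]$ with label $F(g_i)$.

In either pass, if the next point does not exist, the current interval runs to the end of the domain and the pass stops. On each interval, $F$ is within $\eta$ of the label.

Cut the union of these at most $2K$ intervals at their endpoints and at the $x$-coordinates of the new points. This gives $O(K)$ disjoint \emph{right cells}. Each lies in one of the intervals and takes its label. The set of new points with $v\le x\le c$ is the same for all $c$ in a cell. Build \emph{left cells} symmetrically from the function $a\mapsto w([a,v-1]\times[h,y_0])$, for $a\le v$.

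\emph{Records.} Take a left cell $I$, a right cell $J$, and a candidate $y$ of the batch. Add the two labels to the weight of the new points in $[a,c]\times(y_0,y]$. The result does not depend on the choice of $a\in I$ and $c\in J$, and it is within $2\eta$ of $w([a,c]\times[h,y])$. For each pair $(I,J)$, record the candidate $y$ with the largest result, and let $z$ be that result. This proves (a). The number of records is $O(K^2(N/K+1))=O(NK)$.

For (b), let $y$ be the largest candidate that is at most $y_2$, and consider its batch. It suffices to show that $c$ lies in a right cell and $a$ lies in a left cell. If $R$ is quiet, then $c$ is covered by the inner pass. Otherwise we would have $c\ge c_K$, and the $K$ disjoint rectangles
\[
(c_i,c_{i+1}]\times[h,y_0],\qquad 0\le i<K,
\]
would lie in $R$, each with $|w|>\eta$. If the complement of $R$ is quiet, then $c$ is covered by the outer pass. Otherwise we would have $c\le g_K$, and the $K$ disjoint rectangles $(g_{i+1},g_i]\times[h,y_0]$ would lie outside $R$, each with $|w|>\eta$. The argument for $a$ is symmetric.

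\emph{Time.} Keep a balanced tree on the distinct $x$-coordinates in $Z$. Its leaves hold the weights of the points in $X\times[h,y_0]$, and each node stores the sum and the smallest and largest prefix sums of its leaves. Each point is inserted at most once over all batches, in $O(\log n)$ time. Each step of a greedy pass is one $O(\log n)$ time search in this tree.

To compute the records of a batch, fix $J$ and move $I$ outward from $v$. As new points become covered, insert them into a second such tree, whose leaves are the candidates of the batch. Its largest prefix sum gives the best $y$. This takes $O(K\log n)$ time for each $J$, hence $O(K^2\log n)$ per batch and $O(NK\log n)$ in total.

Lower records are built in the same way from the top down. The first candidate is the bottom side $h$, which stands for the empty lower part.
\end{proof}

To match records we use a data structure of Agarwal et al.~\cite{AAKMTY12}. It maintains up to $M$ weighted intervals under insertions and deletions, and reports the heaviest interval containing a query point, in $O(\log M)$ amortized time per operation.

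\begin{lemma}\label{lem:anchored}
In $O(NK\log n)$ time we can find a rectangle $R$ with $w(R)\ge w(R')-8\eta$ for every calm anchored rectangle $R'$.
\end{lemma}

\begin{proof}
Say that an upper record $(I,J,y,z)$ and a lower record $(I',J',y',z')$ are \emph{compatible} if $I\times J$ meets $I'\times J'$. Find a compatible pair that maximizes $z+z'$. Choose $(a,c)$ in the intersection, and return $R=[a,c]\times[y',y]$. By Lemma~\ref{lem:records}(a), $w(R)\ge z+z'-4\eta$. By Lemma~\ref{lem:records}(b), $z+z'\ge w(R')-4\eta$ for every calm anchored $R'$. If no pair is compatible then no such $R'$ exists, and any rectangle will do.

To find the pair, sweep over $a$. A record is active while $a\in I$. When a record becomes active, look for the best active record of the other kind whose second interval meets its own. Two intervals meet exactly when one contains the left endpoint of the other. So the search consists of one query to the structure of~\cite{AAKMTY12} and one range maximum query on left endpoints in a balanced tree. There are $O(n^2)$ records, so each costs $O(\log n)$ amortized time.
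\end{proof}

\begin{theorem}\label{thm:calm}
In $O(nK\log^3n)$ time we can find a rectangle $R$ with $w(R)\ge w(R')-8\eta$ for every calm rectangle $R'$ that contains a point of $P$.
\end{theorem}

\begin{proof}
Start with $X=[1,n]$. Given $X$, let $v$ be the median $x$-coordinate of the points in the slab over $X$, and recurse on the parts of $X$ strictly to the left and right of $v$. For each such $X$, run a second recursion that starts with $Y=[1,n]$. Given $Y$, let $h$ be the median height of the points in $X\times Y$. Apply Lemma~\ref{lem:anchored} to $X\times Y$ with anchor $(v,h)$, and recurse on the parts of $Y$ strictly below and above $h$. Both recursions stop at regions without points. Return the heaviest rectangle found.

A rectangle $R'$ that contains a point descends the first recursion until its horizontal extent contains $v$. It then descends the second until its vertical extent contains $h$. At that node it is anchored. Each point lies in $O(\log^2n)$ of the regions $X\times Y$, which gives the time bound.
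\end{proof}

\subsection{The Approximation Scheme}\label{sec:scheme}

We return to the notation of Section~\ref{sec:structure}. Our main theorem says that we can match the optimal rectangle after discounting a $\rho$ fraction of its excess.

\begin{theorem}\label{thm:main}
For a curved instance and $0<\rho\le\frac12$, a deterministic algorithm finds a hot rectangle $R$ with
\[
d(R)\ge D\big((1-\rho)s^*,\,b^*\big)
\]
in time $O(\rho^{-3}\,n\log^3n\log^2\Delta)$. The symmetric statement holds for cold rectangles.
\end{theorem}

\begin{proof}
Let $\delta=\rho/3$ and $K=\lceil(16(C+2)/\delta)^2\rceil$, with $C$ from Theorem~\ref{thm:sqrt}. Loop over all
\[
s_0=2^{-i}n\sigma_{\max}\quad(0\le i\le\lceil\log_2 n\Delta\rceil),\qquad
b_0=2^{-j}\quad(1\le j\le\lceil\log_2\Delta\rceil),
\]
and over all integers $q$ with $|q|\le8/\delta$. For each choice, set $\gamma=\delta s_0/(2b_0)$ and apply Theorem~\ref{thm:calm} with
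\[
w=\sigma-q\gamma\, b,\qquad \eta=\delta s_0/8 .
\]
Return the hot rectangle of largest discrepancy among the results. There are $O(\delta^{-1}\log^2\Delta)$ calls, each of cost $O(\delta^{-2}n\log^3n)$.

By Lemma~\ref{lem:range} and $\hb\ge1/\Delta$, some iteration has $s_0\le s^*<2s_0$ and $b_0\le\hb<2b_0$. Then $\gamma\le\delta s^*/\hb$, and Lemma~\ref{lem:linear} provides a multiple $\lambda=q\gamma$. It satisfies $|\lambda|\le2s^*/\hb<4s_0/b_0=8\gamma/\delta$, so this $q$ is tried.

We claim that $R^*$ is calm in that call. Suppose that $S_1,\dots,S_k\subseteq A$ are disjoint and each has $|w(S_i)|>\eta$. By Theorem~\ref{thm:sqrt},
\[
k\eta<\sum_i|\sigma(S_i)|+|\lambda|\hb\le(C+2)\sqrt k\,s^*.
\]
Since $\eta>\delta s^*/16$, this gives $k<K$. So $A$ is quiet, as claimed.

The call therefore returns a rectangle $R$ with $w(R)\ge w(R^*)-8\eta\ge w(R^*)-\delta s^*$. Lemma~\ref{lem:linear} completes the proof.
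\end{proof}

The algorithm evaluates $\varphi$ only when it makes its final choice. Hence one list of $O(\rho^{-1}\log^2\Delta)$ rectangles serves all statistics that are curved with given constants $\kappa$ and $\tau$.

In \emph{prospective} discrepancy~\cite{APV06}, points carry timestamps. A range consists of the points in a rectangle whose timestamps are at least some $t$.

\begin{corollary}\label{cor:prospective}
For two-sided prospective discrepancy, the guarantee of Theorem~\ref{thm:main} can be met in time $O(\rho^{-3}n^2\log^3n\log^2\Delta)$.
\end{corollary}

\begin{proof}
For each timestamp $t$ and each sign, run the algorithm on the points with timestamp at least $t$. Merge coincident points, but do not renormalize $m$ or $b$. Consider the run with the time and sign of an optimal range. Let $A$ be that range or the rest of $P$, whichever has the smaller baseline.

Every rectangle in this run defines a range, and cold ranges now compete with the optimum as well. The proof of Lemma~\ref{lem:hot} therefore bounds $\sum_i|\sigma(S_i)|$ directly, which gives the conclusion of Theorem~\ref{thm:sqrt} without a partition of $A$. The remaining proofs are unchanged.
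\end{proof}

\section{One-parameter Exponential Families}\label{sec:exp}

We restate the likelihood ratio derived in~\cite{APV06} in our notation. Suppose that the observations $y_p$ are independent. Let $y_p$ have density proportional to $\exp(\omega_p(\theta T(y_p)-B(\theta)))$, up to a factor that does not involve $\theta$, where $\omega_p>0$ is known. Put
\[
\Omega=\sum_p\omega_p,\qquad b(p)=\omega_p/\Omega,\qquad G=\sum_pb(p)T(y_p).
\]
Let $G_R$ be the $b$-weighted mean of $T(y_p)$ in $R$, and let $B^*$ be the convex conjugate of $B$. Maximizing over $\theta$ inside $R$, outside $R$, and globally, we obtain the log-likelihood ratio
\begin{equation}\label{eq:llr}
\Omega\,\big[\,b(R)B^*(G_R)+(1-b(R))B^*(G_{R^c})-B^*(G)\,\big].
\end{equation}

Assume that $T\ge0$, and that $G>0$ is the mean $B'(\hat\theta)$ of a member of the family with $\hat\theta$ interior to the parameter space. Set $m(p)=b(p)T(y_p)/G$ and
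\[
\varphi(t)=B^*(G(1+t))-B^*(G)-tG\,(B^*)'(G).
\]
Then $G_R=G(1+\sigma(R)/b(R))$ and $G_{R^c}=G(1-\sigma(R)/(1-b(R)))$. The terms linear in $t$ cancel, so~\eqref{eq:llr} equals $\Omega\, d(R)$. The function $\varphi$ is smooth near $0$, and $\varphi''(0)=G^2/B''(\hat\theta)>0$. The instance is therefore curved, and Theorem~\ref{thm:main} applies whenever the ratios~\eqref{eq:llr} are finite.

In general $\kappa$ and $\tau$ depend on the family and on $G$. For the four classical families we now show that they are absolute constants, and that the guarantee of Theorem~\ref{thm:main} yields a relative error bound.

\section{Discrepancy Measures For Specific Distributions}

Throughout this section $0<\eps\le1$, and each theorem holds for the one-sided and the two-sided problems. We drop positive constant factors from $\varphi$.

\subsection{The Kulldorff Scan Statistic (Poisson distribution)}

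\paragraph{The Discrepancy Function.}
Here $\varphi_K(t)=(1+t)\ln(1+t)-t$ for $t\ge-1$, and $\varphi_K(t)=\infty$ for $t<-1$. This gives
\[
d_K(R)=m(R)\ln\frac{m(R)}{b(R)}+(1-m(R))\ln\frac{1-m(R)}{1-b(R)}.
\]
By Taylor's theorem, $\varphi_K(t)=t^2H(t)$, where $H(t)=\int_0^1\frac{1-z}{1+tz}\,dz$. We have $H(t)\le1$ for $t\ge-1$, and $H(t)\ge\frac13$ for $|t|\le\frac12$. So every instance with $m\ge0$ is curved, with $\kappa=3$ and $\tau=\frac12$.

\paragraph{Maximizing the Kulldorff Scan Statistic.}
We need to know how much is lost by discounting the excess.

\begin{lemma}\label{lem:stable}
For $t\ge-1$ and $0<\rho\le\frac12$, we have $\varphi_K((1-\rho)t)\ge(1-7\rho\ln\frac1\rho)\,\varphi_K(t)$.
\end{lemma}

\begin{proof}
Let $r=1-\rho$. If $t\ge0$ then $H(rt)\ge H(t)$. If $t=-u$ with $0<u\le1$, then $H(t)\ge\frac12$ and
\[
H(t)-H(rt)=\int_0^1\frac{(1-z)\,\rho uz}{(1-uz)(1-ruz)}\,dz\le\rho\int_0^1\frac{dz}{1-rz}\le2\rho\ln\frac1\rho .
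\]
In both cases $H(rt)\ge(1-4\rho\ln\frac1\rho)H(t)$. Hence
\[
\varphi_K(rt)=r^2t^2H(rt)\ge\left(1-2\rho-4\rho\ln\tfrac1\rho\right)\varphi_K(t),
\]
and $2\le3\ln\frac1\rho$ gives the claim.
\end{proof}

Apply the lemma to both terms of $D$, and choose $\rho=\Theta(\eps/\log\frac2\eps)$ with $7\rho\ln\frac1\rho\le\eps/2$. Since $1-\eps/2\ge1/(1+\eps)$, Theorem~\ref{thm:main} yields the following.

\begin{theorem}\label{thm:kulldorff}
A rectangle $R$ with $d_K(R)\ge\mathrm{OPT}/(1+\eps)$ can be found deterministically in time $O(\eps^{-3}n\log^3n\log^2\Delta\log^3\frac2\eps)$.
\end{theorem}

\subsection{Gaussian Scan Statistic}

\paragraph{The Discrepancy Function.}
Let $y_p$ be any real number, and let $\omega_p$ be its inverse variance. Here $B^*(x)=x^2/2$. Set $m(p)=b(p)(1+y_p-G)$, which may be negative. Then~\eqref{eq:llr} is proportional to
\[
d_G(R)=\frac{\sigma(R)^2}{b(R)(1-b(R))},
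\]
which corresponds to $\varphi(t)=t^2$. Every instance is curved, with $\kappa=1$ and $\tau=\infty$.

\paragraph{Maximizing the Gaussian Scan Statistic.}
Discounting the excess multiplies $D$ by $(1-\rho)^2$, so we take $\rho=\eps/4$.

\begin{theorem}
A rectangle $R$ with $d_G(R)\ge\mathrm{OPT}/(1+\eps)$ can be found deterministically in time $O(\eps^{-3}n\log^3n\log^2\Delta)$.
\end{theorem}

\subsection{Bernoulli Scan Statistic}

\paragraph{The Discrepancy Function.}
Let $\omega_p$ be the number of individuals at $p$, and let $T(y_p)$ be the fraction of them that are cases. Interchanging cases and controls preserves the likelihood ratio and exchanges hot and cold. So we may assume $0<G\le\frac12$. With $\nu=G/(1-G)\le1$, the conjugate $B^*(x)=x\ln x+(1-x)\ln(1-x)$ gives
\[
\varphi_B(t)=\varphi_K(t)+\nu^{-1}\varphi_K(-\nu t).
\]
For $|t|\le\frac12$ this lies between $t^2/3$ and $2t^2$. So the instance is curved, with $\kappa=6$ and $\tau=\frac12$.

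\paragraph{Maximizing the Bernoulli Scan Statistic.}
Lemma~\ref{lem:stable} applies to each term of $\varphi_B$, and so to their sum.

\begin{theorem}
The Bernoulli scan statistic can be maximized to within a factor $1+\eps$ in the time stated in Theorem~\ref{thm:kulldorff}.
\end{theorem}

\subsection{Gamma Scan Statistic}

\paragraph{The Discrepancy Function.}
The observations are positive, and $\varphi(t)=t-\ln(1+t)$. This gives
\[
d_\gamma(R)=b(R)\ln\frac{b(R)}{m(R)}+(1-b(R))\ln\frac{1-b(R)}{1-m(R)}.
\]

\paragraph{Maximizing the Gamma Scan Statistic.}
This is $d_K$ with the roles of $m$ and $b$ interchanged, and hence with hot and cold exchanged.

\begin{theorem}
The gamma scan statistic can be maximized to within a factor $1+\eps$ in the time stated in Theorem~\ref{thm:kulldorff}, with $\Delta=1/\min_p m(p)$.
\end{theorem}

\section{Linear Discrepancy and Higher Dimensions}

We close by showing that our scheme is unlikely to extend to linear discrepancy or to three dimensions. The best bound we know for detecting a triangle in a graph with $E$ edges is $O(E^{2\omega/(\omega+1)})$, where $\omega$ is the matrix multiplication exponent~\cite{AYZ97}. This is $E^{4/3}$ even if $\omega=2$. The first reduction below is a sparse gap version of a construction in~\cite{BDT16}. The second uses blocking points in the manner of~\cite{GKWW12}.

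\begin{theorem}\label{thm:hard}
From a graph with $E$ edges we can build, in $O(E\log E)$ time, an instance of each of the following problems with $O(E)$ points and $\Delta=E^{O(1)}$. In each, the value of any $\frac54$-approximate solution reveals whether the graph has a triangle.
\begin{enumerate}
\item[(a)] Maximize $|m(R)-b(R)|$ over rectangles in the plane.
\item[(b)] Maximize $d_K$ over hot axis-parallel boxes in $\mathbb R^3$, or over all such boxes.
\end{enumerate}
Hence an $n^{1+o(1)}$ time $\frac54$-approximation for either problem would detect triangles in $E^{1+o(1)}$ time.
\end{theorem}

\begin{proof}
Remove isolated vertices, and number the others $1,\dots,V$.

(a) Let $M$ be the adjacency matrix. Define a matrix $\Phi$ with indices $0,\dots,2V+1$. Its first and last rows and columns are zero, and its interior is
\[
\begin{pmatrix}M&-M\\-M&\mathrm{Id}\end{pmatrix}.
\]
For $1\le i,j\le2V+1$, let $\chi(i,j)=\Phi(i,j)-\Phi(i-1,j)-\Phi(i,j-1)+\Phi(i-1,j-1)$. Place a point at each of the $n=O(E)$ positions where $\chi\ne0$, with $b=1/n$ and $m=(1+\chi/8)/n$. The values of $\chi$ sum to zero, so $m$ sums to $1$. For $R=(i,i']\times(j,j']$,
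\[
8n\,\sigma(R)=\Phi(i,j)-\Phi(i,j')-\Phi(i',j)+\Phi(i',j').
\]
This integer has absolute value $4$ exactly when the four entries are nonzero and their signs alternate along rows and columns. Nonzero entries within a block share a sign. So this happens exactly when $i,j\le V$, $i'=j'=V+k$ for some vertex $k$, and $M_{ij}=M_{ik}=M_{kj}=1$. The maximum of $8n|\sigma(R)|$ is thus $4$ if there is a triangle, and at most $3$ otherwise.

(b) For each ordered pair $(i,j)$ of adjacent vertices, let $W_{ij}=2V+1-i-j$. Create three \emph{red} points
\[
(i,\,j,\,W_{ij}),\qquad(i,\,-W_{ij},\,-j),\qquad(-W_{ij},\,i,\,-j),
\]
of types $1$, $2$ and $3$. Each type lies in its own open octant, and every red point has $\ell_1$ norm $2V+1$. For each red point create three \emph{blockers}, each obtained by moving one coordinate away from zero by $\frac12$.

Consider a box without blockers that contains two red points. If they have the same sign in some coordinate, then they agree in that coordinate. Otherwise the box would contain a blocker of the point that is nearer to zero in it. So the box holds at most one red point of each type. If it holds all three types, the points have the form
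\[
(i,\,j,\,W_{ij}),\qquad(i,\,-W_{ik},\,-k),\qquad(-W_{jk},\,j,\,-k),
\]
and $ijk$ is a triangle. Conversely, for any triangle these three points are corners of their bounding box. Comparing $\ell_1$ norms within each octant shows that this box contains no other red point and no blocker.

Let $r=6E$ be the number of red points, and let $L=100r^2$. Before normalization, give red points $(m,b)=(2,1)$ and blockers $(m,b)=(L,L)$. Add two \emph{far} points $\pm(3V,3V,3V)$ with $(m,b)=(L-r/2,L)$. Then $m$ and $b$ have the same total $\Gamma=O(E^3)$.

A box that contains both far points contains everything and has discrepancy $0$. Let $R$ be any other nonempty box, with unnormalized excess $s$ and baseline $\beta$. Then $|s|\le r$ and $\Gamma-\beta\ge L$, and
\[
\Gamma\, d_K(R)=\beta\,\varphi_K\!\left(\frac s\beta\right)+(\Gamma-\beta)\,\varphi_K\!\left(\frac{-s}{\Gamma-\beta}\right).
\]
Since $\varphi_K(t)\le t^2$, the second term is at most $r^2/L=0.01$. The same bound holds for the first term if $R$ contains a blocker or a far point. Otherwise the first term is $\varphi_K(1)=2\ln2-1$ times the number of red points in $R$.

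If the graph has a triangle, some hot box therefore has $\Gamma d_K>1.15$. If it has none, every box has $\Gamma d_K<0.79$. The ratio exceeds $\frac54$.
\end{proof}

Prospective discrepancy lies between the planar problem and the three-dimensional one. We leave open whether it has a near-linear time scheme.

\end{document}
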